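\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hyperbolic lattice point counting without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lattice points, spherical functions, non-tempered spectrum}
\subjclass[2010]{Primary 11P21, 11N45, 11F72, 22E30}

\begin{abstract}
We give a short proof of the asymptotic formula of Blomer and Lutsko for the number of matrices in $\SL(n,\Z)$ of norm at most $T$. It needs no classification of the automorphic spectrum and treats all $n\geq 3$ at once. It applies to every lattice in $\SL(n,\R)$, and for $n\geq 5$ it gives a smaller error term.
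\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
The hyperbolic version of Gau{\ss}' circle problem asks how many elements of a lattice lie in a large ball in a semisimple group. For the modular group and the Frobenius norm $\|g\|=\tr(g^{\top}g)^{1/2}$, the classical answer is Selberg's formula
$$\#\{\gamma\in\SL_2(\Z)\mid \|\gamma\|\leq T\}=6T^2+O(T^{4/3}),$$
see \cite[Section 12]{Iw}. We are concerned with higher rank. For a lattice $\Gamma$ in $G=\SL_n(\R)$ and $z,w\in G$ put
$$\mathcal{N}_{\Gamma}(T;z,w):=\#\{\gamma\in\Gamma\mid\|z^{-1}\gamma w\|\leq T\},\qquad c_\Gamma:=\lim_{T\to\infty}\frac{\vol\{g\in G\mid \|g\|\leq T\}}{T^{n(n-1)}\vol(\Gamma\backslash G)}.$$
For $\Gamma=\SL_n(\Z)$ one has \cite[Appendix 1]{DRS}
\begin{equation}\label{cn}
c_\Gamma=c_n=\frac{\pi^{n^2/2}}{\Gamma(\frac{n^2-n+2}{2})\Gamma(\frac n2)\zeta(2)\cdots\zeta(n)}.
\end{equation}
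Define $\delta_n$ by
\begin{equation}\label{delta}
\frac{1}{\delta_n}=\max_{1\leq \ell\leq n-1}\frac{n^2+n-3\ell^2+\ell+2}{2n(n-\ell)}.
\end{equation}

\begin{theorem}\label{thm1}
Let $n\geq3$, let $\Gamma$ be a lattice in $\SL_n(\R)$, and let $z,w\in\SL_n(\R)$. Then
$$\mathcal{N}_\Gamma(T;z,w)=c_\Gamma T^{n(n-1)}+O_{\Gamma,z,w,\varepsilon}\big(T^{n(n-1)-\delta_n+\varepsilon}\big)$$
for $T\geq1$ and $\varepsilon>0$. The exponents satisfy
$$\delta_3=1,\quad\delta_4=6/5,\quad\delta_5=4/3,\quad\delta_n=1+\sqrt{2/3}+O(1/n).$$
\end{theorem}

Duke, Rudnick and Sarnak \cite{DRS} obtained the saving $1/(n+1)$, and Gorodnik, Nevo and Yehoshua \cite{GNY} nearly doubled it for large $n$. The first saving that does not tend to zero with $n$ is due to Blomer and Lutsko \cite[Theorem 1]{BL}. For $\Gamma=\SL_n(\Z)$ they proved
$$\delta_3^{\rm BL}=1,\quad\delta_4^{\rm BL}=6/5,\quad\delta_n^{\rm BL}=1+1/\sqrt2+O(1/n).$$
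Our main purpose is a simpler proof of their theorem. The extension to all lattices and the inequality $\delta_n>\delta_n^{\rm BL}$ for $n\geq5$ (see Subsection \ref{numerics}) are by-products.

Stronger savings are known in weaker senses. Blomer and Lutsko \cite[Theorem 2]{BL} have $2+O(1/n)$ on average over $z=w$, and Chatzakos, Dimakis and Katsivelos \cite{CDK} have $\min(n/2,2)$ for almost all pairs $z,w$. We do not reprove these results. For $n\geq6$ our exponent remains below the heuristic value $2(n-1)/(n+1)$ of \cite{BL}.

\subsection{The methods}
The outline is that of \cite{BL}: one smooths the count, expands it spectrally, and plays the decay of a spherical transform against a local Weyl bound. The obstacle is the non-tempered spectrum, where the transform is large. Blomer and Lutsko observed that this part of the spectrum lies on walls of the Weyl chamber, where the spectral density is small. To exploit this they list all Eisenstein series by means of the theorem of M{\oe}glin and Waldspurger \cite{MW} and apply the Jacquet--Shalika bounds to the cuspidal data. They then optimize over the list for $n\geq5$ and go through it case by case for $n=3$ and $n=4$.

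We replace the list by one inequality that holds for every unitary spherical parameter $\mu=(\mu_1,\dots,\mu_n)$:
\begin{equation}\label{key}
2|\Re\mu_j|+1\leq\#\{i\mid\Im\mu_i=\Im\mu_j\}.
\end{equation}
It is proved in Lemma \ref{lem1} by a computation with an $n\times n$ matrix. Since no arithmetic is involved, the abstract spectral theorem can take the place of the theory of Eisenstein series. Moreover, each pole in the Mellin integral for the spherical transform is now controlled by a single integer $\ell$, the right hand side of \eqref{key}. The same integer controls the spectral density, and the resulting estimate leads directly to \eqref{delta}.

Inequality \eqref{key} is not new. It can be read off from Vogan's description of the unitary dual of ${\rm GL}_n(\R)$ \cite{Vo}, or from the reduction to real infinitesimal character \cite[Chapter XVI]{Kn}. Our proof uses neither. It follows the familiar idea of testing the invariant form on a small $K$-type (cf.\ \cite{Ba}), and the product that emerges resembles the generating function of Perelomov and Popov \cite{PP}. The Mellin integral is that of \cite{BL}, which builds on \cite{DRS}, and the local Weyl bound is standard \cite{DKV, BL}. We include proofs of both. The results we do quote are classical, and are stated in Subsection \ref{facts}.

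\section{Preliminaries}

\subsection{Some notation}
Throughout, $n\geq3$ and $\Gamma$ are fixed, and
$$D=n(n-1)/2.$$
Let $K={\rm SO}(n)$, let $N$ and $A$ be the upper triangular unipotent and the positive diagonal subgroups of $G$, and let $W=S_n$. We write $g=u\,a(g)k(g)$ according to $G=NAK$. We put $\mathfrak a^*=\{\tau\in\R^n\mid\sum\tau_j=0\}$, denote the maximum norm on $\mathfrak a^*_\C$ by $\|.\|$, and write $a^\mu=\prod a_j^{\mu_j}$ and $\rho_j=(n+1)/2-j$. The Haar measure is $dg=a^{-2\rho}du\,da\,dk$ with $du=\prod_{i<j}du_{ij}$, $da=\prod_{j<n}da_j/a_j$ and $\vol(K)=1$. For $\mu\in\mathfrak a_\C^*$ we always write
$$\mu_j=m_j+i\tau_j,\qquad \ell_j=\#\{i\mid\tau_i=\tau_j\},\qquad\beta(\tau)=\prod_{i<j}(1+|\tau_i-\tau_j|).$$
Finally, $\chi_T$ is the characteristic function of $\{g\in G\mid\|g\|\leq T\}$, and $\varepsilon$ may change from line to line.

\subsection{Spherical transform and spectral theorem}\label{facts}
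For $\mu\in\mathfrak a^*_\C$ and a bounded, compactly supported, bi-$K$-invariant function $f$ let
$$\phi_\mu(g)=\int_Ka(kg)^{\rho-\mu}\,dk,\qquad\tilde f(\mu)=\int_Gf(g)\phi_\mu(g)\,dg=\int_Gf(g)a(g)^{\rho-\mu}\,dg.$$
The function $\phi_\mu$ determines $\mu$ up to $W$, and $\phi_\rho=1$. Let $\Lambda$ be the set of $\mu$, taken modulo $W$, for which $\phi_\mu$ is positive definite and not constant. For $\mu\in\Lambda$ we have $\phi_\mu(g)=\langle\pi(g)v_0,v_0\rangle$ with a $K$-fixed unit vector $v_0$ in an irreducible unitary representation $\pi$. In particular $|\phi_\mu|\leq1$, and
\begin{equation}\label{sym}
\{\mu_1,\dots,\mu_n\}=\{-\bar\mu_1,\dots,-\bar\mu_n\}\quad\text{with multiplicities}.
\end{equation}
All this can be found in \cite[Chapter IV]{He}. We need three further facts.\smallskip

a) \emph{The Paley--Wiener and Plancherel theorems} \cite[Chapter IV, \S7]{He}. If $H$ is $W$-invariant and is the Fourier--Laplace transform of a smooth function on $\mathfrak a$ supported in the ball of radius $r$, then $H=\tilde f$ for a smooth bi-$K$-invariant $f$ supported within distance $r$ of $K$. For all such $f$ we have $\|f\|_2^2\ll\int_{\mathfrak a^*}|\tilde f(i\tau)|^2\beta(\tau)\,d\tau$.\smallskip

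b) \emph{The spectral theorem} (\cite[Theorem 1.54]{Fo}, cf.\ \cite[Section 3.2]{GNY}). The operators $\mathcal R(f)F(x)=\int_Gf(g)F(xg)\,dg$ on $L^2(\Gamma\backslash G/K)$ are given by $\mathcal R(f)=\int\tilde f\,d\Pi$ for a projection-valued measure $\Pi$ on $\Lambda\cup\{\rho\}$. Here $\Pi(\{\rho\})$ is the projection onto the constants.\smallskip

c) \emph{The spectral gap} (\cite[Chapter V, Theorem 3.3.12]{HT}, cf.\ \cite[Section 4.1]{GNY}). For $\mu\in\Lambda$ and $a\in A$ with $a_1\geq\dots\geq a_n$ we have $\phi_\mu(a)\ll_\varepsilon(a_1/a_n)^{-1/2+\varepsilon}$.\smallskip

In polar coordinates the Haar density is $\ll a^{2\rho}=\prod_{j<n}a_j^{2(n-j)}$, and $a_1/a_n=a_1\prod_{j<n}a_j$. Hence c) gives
\begin{equation}\label{gap}
\tilde\chi_T(\mu)\ll T^\varepsilon\int_{(0,T]^{n-1}}a_1^{-1/2}\prod_{j<n}a_j^{2(n-j)-1/2}\,da\ll T^{2D-n/2+\varepsilon}\qquad(\mu\in\Lambda).
\end{equation}
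This will be used only for real $\mu$.

\subsection{The non-tempered spectrum}

\begin{lemma}\label{lem1}
For $\mu\in\Lambda$ and $1\leq j\leq n$ we have $|m_j|\leq(\ell_j-1)/2$.
\end{lemma}

\textbf{Proof.} Let $v(g)=a(g)^{\rho-\mu}$. For a real $n\times n$ matrix $X$ let $\partial_X$ denote differentiation on the right in the direction $X-\frac1n\tr(X)I$, and let $V$ be the span of $v$ and its iterated derivatives. If an element $\mathcal D$ of the universal enveloping algebra annihilates $v$, then
$$\|\pi(\mathcal D)v_0\|^2=(\mathcal D^*\mathcal D\phi_\mu)(1)=\int_K(\mathcal D^*\mathcal Dv)(k)\,dk=0.$$
So $\mathcal Dv\mapsto\pi(\mathcal D)v_0$ is well defined. It equips $V$ with a positive semidefinite Hermitian form for which $\langle v,v\rangle=1$ and every $\partial_X$ is skew-Hermitian. We extend the form to $n\times n$ matrices over $V$ by $\langle F,F'\rangle=\sum_{i,j}\langle F_{ij},F'_{ij}\rangle$. For a smooth matrix-valued function $F$ on $G$ put
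$$\mathcal SF=\sum_XX\cdot\partial_XF,$$
where $X$ runs through an orthonormal basis of the real symmetric matrices. The choice of basis is irrelevant. On matrices over $V$, multiplication by $X$ is Hermitian and commutes with $\partial_X$, so $\mathcal S$ is skew-Hermitian.

We compute $\mathcal S$ on the functions
$$F_x(g)=v(g)\,k(g)^\top\diag(x)\,k(g),\qquad x\in\C^n.$$
They satisfy $F(uagk)=a^{\rho-\mu}k^\top F(g)k$ for $u\in N$, $a\in A$, $k\in K$. This rule is preserved by $\mathcal S$, because conjugation by $k$ takes one orthonormal basis to another. It therefore suffices to evaluate $\mathcal SF_x$ at $g=1$. Let $E_{ij}$ be the elementary matrices. The basis vector $E_{ii}$ contributes $(\rho_i-\mu_i)x_iE_{ii}$. For $i<j$ write $E_{ij}+E_{ji}=2E_{ij}+Y$ with $Y=E_{ji}-E_{ij}$. At $g=1$ the derivative of $F_x$ along $E_{ij}$ vanishes, and the derivative along $Y$ is
$$\diag(x)Y-Y\diag(x)=(x_j-x_i)(E_{ij}+E_{ji}).$$
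So the basis vector $(E_{ij}+E_{ji})/\sqrt2$ contributes $\frac12(x_j-x_i)(E_{ii}+E_{jj})$. In the sum the terms $\rho_ix_i$ cancel, and we find
\begin{equation}\label{matrix}
\mathcal SF_x=F_{Sx},\qquad(Sx)_i=-\mu_ix_i+\frac12\sum_{j>i}x_j-\frac12\sum_{j<i}x_j.
\end{equation}

Let $\Re s>0$, where $s$ is neither an eigenvalue of $S$ nor one of the numbers $-\mu_i-\frac12$. Solve $(s-S)x=\mathbf 1=(1,\dots,1)$ and put $\Sigma=x_1+\dots+x_n$. Since $(s-S)^{-1}$ is a polynomial in $S$ and $F_{\mathbf 1}=vI$, the entries of $F_x$ lie in $V$. As $\tr F_x=\Sigma v$, we obtain
$$\Re\Sigma=\Re\langle F_x,F_{\mathbf 1}\rangle=\Re\langle F_x,(s-\mathcal S)F_x\rangle=\Re s\cdot\langle F_x,F_x\rangle\geq0.$$
In terms of $y_i=1+\frac12\Sigma-(x_1+\dots+x_i)$, the $i$-th equation of the system $(s-S)x=\mathbf 1$ reads $(s+\mu_i)(y_{i-1}-y_i)=\frac12(y_{i-1}+y_i)$. Consequently
$$\prod_{i=1}^n\frac{s+\mu_i-\frac12}{s+\mu_i+\frac12}=\frac{y_n}{y_0}=\frac{2-\Sigma}{2+\Sigma},$$
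which is at most $1$ in absolute value. The rational function on the left thus has no pole in $\Re s>0$. If $m_j<-1/2$, its numerator must then vanish at $s=-\mu_j-\frac12$. In other words, $\mu_j+1$ is again a coordinate of $\mu$.

By \eqref{sym} it suffices to prove the lemma when $m_j\leq0$. Consider the real parts of the coordinates with imaginary part $\tau_j$. They include $m_j,m_j+1,\dots$ up to the first term that is $\geq-1/2$, and by \eqref{sym} also the negatives of these numbers. These points include both ends of $[m_j,-m_j]$ and leave no gap longer than $1$. Hence there are at least $2|m_j|+1$ of them. \qed

\subsection{Smoothing}
Fix a smooth function $\psi_0\geq0$ supported in $[-1,1]$ with $\psi_0(0)>0$, and let $0<\delta<1$. For $k\in K$ and $X$ symmetric of trace zero put $\psi(k\exp X)=C_\delta\,\psi_0(\|X\|^2/\delta^2)$, with $C_\delta$ such that $\int_G\psi=1$. Then $\psi$ is bi-$K$-invariant, and $\|\Delta^B\psi\|_1\ll_B\delta^{-2B}$ for the Laplacian $\Delta$ of $G/K$ and $B\in\mathbb N$. The eigenvalue of $\phi_{i\tau}$ has size $1+\|\tau\|^2$, so
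\begin{equation}\label{psi}
\tilde\psi(i\tau)\ll_B(1+\delta\|\tau\|)^{-B}\qquad(\tau\in\mathfrak a^*).
\end{equation}
Let $\Psi_z(x)=\sum_{\gamma\in\Gamma}\psi(z^{-1}\gamma x)$, and let $\nu_z$ be the positive measure $\langle\Pi(\cdot)\Psi_z,\Psi_z\rangle$ on $\Lambda$. Unfolding gives
$$I(T):=\langle\mathcal R(\chi_T)\Psi_w,\Psi_z\rangle=\int_G\int_G\psi(x)\psi(y)\,\mathcal N_\Gamma(T;zx,wy)\,dx\,dy.$$
On the support of $\psi$ both $x$ and $x^{-1}$ have operator norm at most $e^\delta$. Therefore
\begin{equation}\label{sandwich}
I(Te^{-2\delta})\leq\mathcal N_\Gamma(T;z,w)\leq I(Te^{2\delta}).
\end{equation}
Since $\Psi_z$ and $\Psi_w$ have integral $1$, the spectral theorem and the Cauchy--Schwarz inequality yield
\begin{equation}\label{spectral}
\Big|I(T)-\frac{\tilde\chi_T(\rho)}{\vol(\Gamma\backslash G)}\Big|\leq\frac12\int_\Lambda|\tilde\chi_T|\,(d\nu_z+d\nu_w).
\end{equation}

\subsection{A local Weyl bound}
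For $\xi\in\mathfrak a^*$ let $\Lambda(\xi)$ be the set of $\mu\in\Lambda$ that satisfy $\|\Im\mu-\xi\|\leq1$ for some ordering of the coordinates.

\begin{lemma}\label{lem2}
For $B\geq0$ we have $\nu_z(\Lambda(\xi))\ll_{z,B}\beta(\xi)(1+\delta\|\xi\|)^{-B}$, uniformly in $\xi$ and $\delta$.
\end{lemma}

\textbf{Proof.} Let $h$ be the Fourier--Laplace transform of a fixed function in $C_c^\infty(\mathfrak a)$, chosen so that $h(0)=1$ and $h\geq0$ on $i\mathfrak a^*$. Its gradient is bounded on $\|\Re\lambda\|\leq1$. For small $\eta>0$ put
$$H(\mu)=\sum_{\omega\in W}h\big(\eta(\omega\mu-i\xi)\big).$$
By Lemma \ref{lem1}, $\Re\mu$ is bounded on $\Lambda$. So for $\mu\in\Lambda(\xi)$ every term has real part $\geq-O(\eta)$, and one term equals $1+O(\eta)$. We fix $\eta$, depending only on $n$, such that $\Re H\geq1/2$ on $\Lambda(\xi)$.

By the Paley--Wiener theorem, $H=\tilde f$ with $f$ supported in a compact set independent of $\xi$. We have $\mathcal R(f)\Psi_z(x)=\sum_\gamma\Phi(z^{-1}\gamma x)$ with $\Phi(x)=\int_G f(g)\psi(xg)\,dg$, and for each $x$ only $O_z(1)$ terms are non-zero. The spectral theorem and the Plancherel theorem now give
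$$\nu_z(\Lambda(\xi))\leq4\|\mathcal R(f)\Psi_z\|_2^2\ll_z\|\Phi\|_2^2\ll\int_{\mathfrak a^*}|H(i\tau)\tilde\psi(-i\tau)|^2\beta(\tau)\,d\tau.$$
The claim follows from \eqref{psi} and the rapid decay of $H(i\tau)$ away from $W\xi$. \qed

\section{Spherical transforms}

We first derive the Mellin integral for $\tilde\chi_T$. In $\tilde\chi_T(\mu)=\int_A\int_N\chi_T(ua)a^{-\rho-\mu}\,du\,da$ we take the entries $u_{ij}a_j$ of $ua$ as new variables. This produces the Jacobian $a^\rho$, and the new variables range over a $D$-dimensional ball. Hence
$$\tilde\chi_T(\mu)=\frac{\pi^{D/2}}{\Gamma(\frac D2+1)}\int_A(T^2-\|a\|^2)_+^{D/2}a^{-\mu}\,da.$$
With $a=Ty$ this becomes $T^D$ times an integral over the hypersurface $y_1\cdots y_n=T^{-n}$. For large $\Re s$, Dirichlet's integral gives
$$\int_{\R_{>0}^n}\Big(1-\sum_jy_j^2\Big)_+^{D/2}\prod_jy_j^{s-\mu_j}\frac{dy_j}{y_j}=\frac{\Gamma(\frac D2+1)}{2^n}M(s),\qquad M(s):=\frac{\prod_j\Gamma(\frac{s-\mu_j}2)}{\Gamma(\frac{ns+D}2+1)}.$$
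By Stirling's formula, $M(s)\ll_\mu|s|^{-(D+n+1)/2}$ as $|\Im s|\to\infty$ in vertical strips. Mellin inversion in the variable $y_1\cdots y_n$ therefore shows
\begin{equation}\label{mellin}
\tilde\chi_T(\mu)=\frac{\pi^{D/2}}{2^n}T^D\int_{(c)}T^{ns}M(s)\frac{ds}{2\pi i},\qquad c>\max_jm_j.
\end{equation}
For $\mu=\rho$ we move the line to $\Re s=\frac{n-1}2-\frac23$. We cross only the simple pole at $s=\frac{n-1}2$, and as $n\geq3$ we obtain
\begin{equation}\label{volume}
\frac{\tilde\chi_T(\rho)}{\vol(\Gamma\backslash G)}=c_\Gamma T^{2D}+O(T^{2D-2}),\qquad c_\Gamma=\frac{2^{1-n}\pi^{D/2}\prod_{j<n}\Gamma(j/2)}{\Gamma(D+1)\vol(\Gamma\backslash G)}.
\end{equation}
Minkowski's formula $\vol(\SL_n(\Z)\backslash G)=2^{1-n}\prod_{j=2}^n\pi^{-j/2}\Gamma(j/2)\zeta(j)$ turns this constant into \eqref{cn}.

\begin{lemma}\label{lem3}
Let $\kappa,\varepsilon>0$ and $\mu\in\Lambda$. Put $R=1+\|\tau\|$ and $P(t)=\prod_j(1+|t-\tau_j|)$. If $T\geq1$ and $R\leq T^{2-\kappa}$, then
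$$\tilde\chi_T(\mu)\ll_{\kappa,\varepsilon}T^{D+\varepsilon}R^{-(D+1)/2}\max_{1\leq j\leq n}\Big(\frac{T^2}R\Big)^{n(\ell_j-1)/4}P(\tau_j)^{(\ell_j-3)/4}.$$
\end{lemma}

\textbf{Proof.} Let $s=\sigma+it$ with $\sigma$ bounded, and suppose that $s$ has distance at least $\varepsilon$ from all points $\mu_j-2q$, $q\in\Z_{\geq0}$. Stirling's formula gives
$$M(s)\ll\frac{\prod_j(1+|t-\tau_j|)^{(\sigma-m_j-1)/2}}{(1+|t|)^{(n\sigma+D+1)/2}}\exp\Big(-\frac\pi4\Big(\sum_j|t-\tau_j|-n|t|\Big)\Big).$$
The $m_j$ cancel from the product by \eqref{sym}. The exponential is at most $1$ because $\sum\tau_j=0$, and it is at most $e^{-\pi\|\tau\|/8}$ if $|t|\leq\|\tau\|/(4n)$. So we may replace $1+|t|$ by $U=R+|t|$ in the denominator and drop the exponential. This gives
\begin{equation}\label{stirling}
T^{ns}M(s)\ll Q^{\sigma/2}\,U^{-(D+1)/2}P(t)^{-1/2},\qquad Q:=T^{2n}P(t)/U^n.
\end{equation}
From $U/(2R)\leq1+|t-\tau_j|\leq U$ we get $T^{n\kappa}\ll Q\leq T^{2n}$.

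Let $B$ be large. Take the union of the half-plane $\sigma\leq-B$ and the discs of radius $\varepsilon$ about the points $\mu_j-2q$, and move the contour in \eqref{mellin} to the boundary of this set. (Such discs are also used in \cite{CDK} to handle colliding poles.) The new contour consists of parts of the line $\sigma=-B$ and of circular arcs of bounded total length, and \eqref{stirling} holds on all of it.

Since $D\geq3$, the line contributes $O(T^{-n\kappa B/2})$ to the integral. This is admissible if $B$ is large in terms of $n$ and $\kappa$. On an arc about $\mu_j-2q$ we have $U\asymp R$ and $P(t)\asymp P(\tau_j)$, and Lemma \ref{lem1} gives $\sigma\leq(\ell_j-1)/2+\varepsilon$. Hence $Q^{\sigma/2}\ll T^{n\varepsilon}Q^{(\ell_j-1)/4}$ there, and \eqref{stirling} yields the lemma. \qed

\section{Lattice point count}

\subsection{The asymptotic formula}
The term $\ell=1$ in \eqref{delta} shows that $0<\delta_n\leq2(n-1)/(n+1)$, so $\delta_n<2$ and $\delta_n\leq n/2$. We may assume that $T$ is large and that $\delta_n+\varepsilon<2$. We choose $\delta=T^{-\delta_n}$ in \eqref{sandwich}, which changes the main term by $O(T^{2D-\delta_n})$. By \eqref{spectral} and \eqref{volume}, it remains to prove
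\begin{equation}\label{goal}
\int_\Lambda|\tilde\chi_T|\,d\nu_z\ll_{z,\varepsilon}T^{2D-\delta_n+\varepsilon}\qquad\text{for }\delta\asymp T^{-\delta_n}.
\end{equation}

The parameters with $1+\|\tau\|>T^{\delta_n+\varepsilon}$ contribute $O(1)$, by Lemma \ref{lem2} with large $B$ and the trivial bound $\tilde\chi_T(\mu)\ll T^{2D}$. Those with $\tau=0$ have measure $O_z(1)$ by Lemma \ref{lem2}, so by \eqref{gap} they contribute $O(T^{2D-n/2+\varepsilon})$.

For all other $\mu$, Lemma \ref{lem3} applies and every $\ell_j$ is at most $n-1$. We split these $\mu$ into $O(\log T)$ classes, according to the dyadic size $R\leq T^{\delta_n+\varepsilon}$ of $1+\|\tau\|$ and the value $\ell=\ell_j$ at an index $j$ where the maximum in Lemma \ref{lem3} is attained. After reordering we have $j=1$ and $\tau_1=\dots=\tau_\ell$. These equations define a subspace of $\mathfrak a^*$ of dimension $n-\ell$. So the class is covered by $O(R^{n-\ell})$ sets $\Lambda(\xi)$, with $\xi$ in this subspace and $\|\xi\|\ll R$. Put
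$$P=\prod_{i>\ell}(1+|\xi_1-\xi_i|)\ll R^{n-\ell}.$$
Then $P(\tau_1)\asymp P$ for $\|\tau-\xi\|\leq1$, and $\beta(\xi)\ll P^\ell R^{(n-\ell)(n-\ell-1)/2}$. In the product of the bounds of Lemmas \ref{lem2} and \ref{lem3}, the quantity $P$ has the positive exponent $(5\ell-3)/4$, so we may replace it by $R^{n-\ell}$. The class therefore contributes
$$\ll T^{D+n(\ell-1)/2+\varepsilon}R^{\theta}=T^{2D-n(n-\ell)/2+\varepsilon}R^{\theta},$$
where
\begin{align*}
\theta&=-\frac{D+1}2-\frac{n(\ell-1)}4+(n-\ell)\Big(\frac{5\ell-3}4+\frac{n-\ell-1}2+1\Big)\\
&=\frac{n^2+n-3\ell^2+\ell-2}4.
\end{align*}
If $\theta\leq0$, this is $O(T^{2D-n/2+\varepsilon})$. If $\theta>0$, we insert $R\leq T^{\delta_n+\varepsilon}$ and note that \eqref{delta} says precisely that $\delta_n(\theta+1)\leq n(n-\ell)/2$ for all $\ell$. In both cases the contribution is $O(T^{2D-\delta_n+\varepsilon})$. This proves \eqref{goal}.

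\subsection{The exponents}\label{numerics}
For $n=3,4,5$ the quotients in \eqref{delta} are
$$\Big(1,\frac23\Big),\qquad\Big(\frac56,\frac34,-\frac14\Big),\qquad\Big(\frac34,\frac{11}{15},\frac25,-\frac65\Big),$$
so $\delta_3=1$, $\delta_4=6/5$ and $\delta_5=4/3$. In general, with $r=n-\ell$, the quotient equals
$$\frac1{2n}\Big(6n-1-3r-\frac{2(n^2-n-1)}r\Big)\leq\frac{6n-1-2\sqrt{6(n^2-n-1)}}{2n}\leq3-\sqrt6+\frac2n.$$
For $r=\lfloor n\sqrt{2/3}\rfloor$ the left hand side is $3-\sqrt6+O(1/n)$. Since $(3-\sqrt6)^{-1}=1+\sqrt{2/3}$, the proof of Theorem \ref{thm1} is complete. \qed\medskip

The explicit exponents in \cite[Section 4.1]{BL} are $\delta_5^{\rm BL}=5(9-\sqrt{77})/4<4/3$ and, for $n\geq6$,
$$\frac1{\delta_n^{\rm BL}}=\frac{2n-1-\sqrt{2n^2-10n-4}}n>2-\sqrt2+\frac2n>3-\sqrt6+\frac2n\geq\frac1{\delta_n}.$$
Thus Theorem \ref{thm1} contains \cite[Theorem 1]{BL} for every $n\geq3$.

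\end{document}
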